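\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\BM}{\overline{\mathcal M}}
\newcommand{\BPP}{\overline{\mathcal P}}
\newcommand{\PP}{\mathcal P}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\wt}{\widetilde}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Base loci and birational models of strata]{Base loci and birational models of strata of differentials and orbit closures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{strata of differentials, orbit closures, stable base locus, Mori chambers}

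\begin{abstract}
For every stratum of abelian or quadratic differentials of finite area, and for every orbit closure in such a stratum, we determine the Mori chamber decomposition of a natural cone of combinations of $\kappa$, $\psi_1,\dots,\psi_n$ and $\eta$. All section rings in this cone are finitely generated, and the stable base loci and Zariski decompositions are explicit. This extends Smyth's minimal model program for $\BM_{1,n}$ to every genus. The main step is a semiampleness theorem for arbitrary families of $k$-differentials.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

We work over $\mathbb C$. Fix $k\ge1$ and integers $\mu=(m_1,\dots,m_n)$ with sum $k(2g-2)$, where $2g-2+n>0$. Let $\HH^k(\mu)$ be the stratum of $k$-differentials $\xi$ with divisor $\sum m_ip_i$ on smooth pointed curves $(C,p_1,\dots,p_n)$ of genus $g$, and let $\PP^k(\mu)$ be its projectivization. The incidence variety compactification $\BPP^k(\mu)$ of \cite{BCGGM1,BCGGM2} is the closure of $\PP^k(\mu)$ in the projectivized twisted Hodge bundle over $\BM_{g,n}$. The differential at a boundary point may vanish identically on some components of the curve. We write $\supp\xi$ for the union of the other components.

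Let $\eta$ be the class of $\OO(-1)$, let $\kappa=\pi_*c_1(\omega)^2$ for the universal curve $\pi$, and let $\psi=\sum\psi_i$ be the total cotangent class. In analogy with the inequalities of Cornalba--Harris \cite{CH}, Chen \cite{Chen} proved that $k(\kappa+\psi)-\eta$ is nef. He also proved that
$$k(\kappa+\psi)-(2g-2+n)\eta\qquad\text{and}\qquad(m_i+k)\psi_i-\eta$$
have nonnegative degree on families whose generic differential has full support. He proposed to study the base loci of classes outside the ample cone, the resulting decomposition of the effective cone, and the corresponding birational models. Chen--Costantini--M\"oller \cite{CCM}, who proved that the multi-scale compactification is projective, point to the same problem. In this paper we solve it for the following classes.

Choose rational numbers $a>0$, $b_1,\dots,b_n\ge0$ and $c\ge0$, with $b_i=0$ whenever $m_i\le-k$. Set
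$$A=ak(\kappa+\psi)+\sum_{i=1}^nb_i(m_i+k)\psi_i,\qquad D=A-c\eta.$$
For a subcurve $Z$ of a pointed stable curve $C$, set
$$\chi(Z)=\deg\omega_C(p_1+\dots+p_n)|_Z,\qquad\nu(Z)=a\chi(Z)+\sum_{p_i\in Z}b_i.$$
We call $\nu(Z)$ the \emph{weight} of $Z$ and write $|\nu|=\nu(C)=a(2g-2+n)+\sum b_i$.

By an \emph{invariant subvariety} we mean an irreducible closed algebraic subvariety of $\HH^k(\mu)$, where $k\le2$ and all $m_i>-k$, whose local branches in period coordinates are linear subspaces defined over $\mathbb R$. Every connected component of such a stratum is an example. So is every $\mathrm{GL}_2^+(\mathbb R)$-orbit closure \cite{EMM,Filip}.

\begin{theorem}
\label{thm:main}
Let $X$ be the normalization of the closure in $\BPP^k(\mu)$ of a projectivized invariant subvariety. Then $D$ is pseudoeffective on $X$ if and only if $c\le|\nu|$, and it is big if and only if $c<|\nu|$. For $c\le|\nu|$ the section ring of $D$ is finitely generated, and the stable base locus of $D$ is
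$$\mathbf B(D)=\{(C,\xi)\in X:\ \nu(\supp\xi)<c\}.$$
\end{theorem}

This follows from an explicit Zariski decomposition. Let $k$ and $\mu$ be arbitrary, and let $X$ be the normalized closure of any irreducible subvariety of $\PP^k(\mu)$. On a canonical blowup $\wt X\to X$, the components of every curve are sorted into levels by the rate at which the differential vanishes on them (see Section~\ref{subsec:scales}). At a point with $L$ levels, let $Z_i$ be the union of the $i$ highest levels. Let $E_i$ be the local effective divisor defined by the ratio of the scales of levels $i+1$ and $i$. The local expressions
\begin{equation}
\label{eq:N}
N=\sum_{i=1}^{L-1}\max\{c-\nu(Z_i),0\}\,E_i
\end{equation}
define an effective $\mathbb Q$-divisor on $\wt X$.

\begin{theorem}
\label{thm:zariski}
Suppose that $0\le c\le|\nu|$.
\begin{enumerate}
\item For all $k$, $\mu$ and $X$, the class $D-N$ is semiample on $\wt X$.
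\item If $X$ is as in Theorem~\ref{thm:main}, then $H^0(\wt X,m(D-N))=H^0(X,mD)$ for all sufficiently divisible $m$. In the range $0<c<|\nu|$, the walls of the Mori chamber decomposition are exactly the finitely many hyperplanes $c=\nu(Z_i)$. That is, two parameters $(a,b,c)$ off these hyperplanes define the same birational model of $X$ if and only if none of the hyperplanes separates them.
\end{enumerate}
\end{theorem}

Proposition~\ref{prop:numerical} describes the curves contracted by each model. For a stratum of abelian differentials, the pullback of $N$ to the multi-scale space of \cite{BCGGM3} is
$$\sum_\Gamma\max\{c-\nu(\Gamma^\top),0\}\,\ell_\Gamma D_\Gamma.$$
Here $\Gamma$ runs over the two-level graphs indexing the vertical boundary divisors $D_\Gamma$, $\Gamma^\top$ is the top level, and $\ell_\Gamma$ is the least common multiple of the enhancements. For $D=k(\kappa+\psi)-c\eta$ all walls are at integers. Chen's classes with $c=1$ and $c=2g-2+n$ are thus the two ends of a minimal model program.

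\begin{corollary}
\label{cor:inequality}
For all $k$ and $\mu$, the class $k(\kappa+\psi)-\eta$ is semiample on the normalization of $\BPP^k(\mu)$. If the generic differential over a complete integral curve in $\BPP^k(\mu)$ has support $Z$, then $k(\kappa+\psi)-\chi(Z)\eta$ has nonnegative degree on that curve.
\end{corollary}

The closest earlier result is Smyth's program for $\BM_{1,n}$ \cite{Smyth}, which is the case $g=k=1$, $\mu=(0,\dots,0)$, $b=0$. Fedorchuk \cite{Fedorchuk} ran a related program for hyperelliptic curves. Both construct their models as moduli spaces of singular curves. In higher genus, Gorenstein contractions of the curves underlying multi-scale differentials are constructed in \cite{BB,CC}, and Chen--Yu \cite{CY} compactify pieces of the strata by deformation spaces of singularities.

We instead contract the parameter space directly. In characteristic zero, nefness does not suffice for this, as Keel's example shows \cite{Keel}. The additional input is that the differential gives a canonical way to cap off the lower levels of a degenerating curve. This trivializes the relevant line bundle on a neighborhood of the locus to be contracted. The use of levels follows \cite{BCGGM1,RSW,CGHMS}, and the pattern of blowing up and then contracting resembles Looijenga's compactifications of arrangement complements \cite{Looijenga}. We do not treat classes involving $\lambda$, and we do not construct moduli functors for the models.

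We prove Theorem~\ref{thm:zariski}(1) in Section~\ref{sec:semiample} and the other statements in Section~\ref{sec:chambers}. The examples in Section~\ref{sec:example} show that none of the hypotheses $k\le2$, $m_i>-k$ and $a>0$ can be dropped from Theorem~\ref{thm:main}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Known results}
\label{subsec:known}

We identify rational divisor classes on a stack and on its coarse space. In the twisted Hodge bundle we allow poles of order $\max\{k,-m_i\}$ at $p_i$. This does not affect limits of differentials, and it ensures that the bundle commutes with base change. We use the following facts.

\begin{enumerate}
\item[(K1)] On $\BM_{g,n}$ the class $\kappa+\psi$ is ample and each $\psi_i$ is nef, so $A$ is ample. The stack $\BM_{g,n}$ admits a finite surjection from a projective variety. See \cite{Cornalba,ACG}.
\item[(K2)] If $f$ is a surjective morphism of normal projective varieties, then $\mathbf B(f^*D)=f^{-1}\mathbf B(D)$. This follows from Stein factorization and norms in a Galois closure.
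\item[(K3)] The periods of $\xi^{1/k}$ are local coordinates on any stratum. They are taken on the canonical cover, with the poles of order at least $k$ removed, relative to the other marked points \cite[Corollary 2.3]{BCGGM2}.
\item[(K4)] A line bundle $M$ on a compact Moishezon space is ample if $M^{\dim Z}\cdot Z>0$ for every irreducible subvariety $Z$ of positive dimension. See \cite[Theorem 3.11]{Kollar} and \cite{Artin}.
\end{enumerate}

\subsection{Scales and levels}
\label{subsec:scales}

Let $T$ be an irreducible normal projective variety. A \emph{family} over $T$ consists of a finite disjoint union $\pi\colon\CC\to T$ of families of pointed stable curves with smooth generic fibers, and a rational section $\xi$ of $\omega^{\otimes k}$. We require that $\xi$ have divisor $\sum m_iS_i$ on the generic fiber, where the $S_i$ are the marked sections. We define $\nu$ and $A$ as before, summing over connected components. Let $T^\circ$ be a dense Zariski open set over which $\pi$ is smooth and $\dv\xi=\sum m_iS_i$. Local statements refer to the analytic topology.

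\begin{lemma}
\label{lem:scales}
For each irreducible component $v$ of a fiber $C_t$ there is a meromorphic germ $\sigma_v$ at $t$, unique up to a unit, such that $\xi/\sigma_v$ generates $\omega^{\otimes k}(-\sum m_iS_i)$ at all smooth points of $C_t$ on $v$. Suppose that a node joining $v$ to $v'$ has equation $uw=\tau$, with $u$ a coordinate on $v$. Then for some integer $e$, up to units,
\begin{equation}
\label{eq:node}
\xi=\sigma_vu^e(du/u)^k,\qquad\sigma_{v'}=\sigma_v\tau^e.
\end{equation}
\end{lemma}

\begin{proof}
Near a smooth point of $C_t$ the total space is a product $\Delta\times T$. The ratio of $\xi$ to a local generator has no zeros or poles over $T^\circ$, so its divisor is pulled back from $T$. By normality this ratio is a unit times its restriction to $\{0\}\times T$. Modulo units, that restriction is locally constant along $v$. This gives $\sigma_v$.

At a node, write $\xi=f(du/u)^k$ on a chart containing $|u|,|w|\le1$. Let $e$ be the winding number of $f/\sigma_v$ on $|u|=1$. Over $T^\circ$ the function $\log|fu^{-e}|$ is harmonic on the annulus $|\tau|\le|u|\le1$ and has the same mean on all concentric circles. On the two boundary circles it equals $\log|\sigma_v|+O(1)$ and $\log|\sigma_{v'}\tau^{-e}|+O(1)$. These two quantities therefore differ by $O(1)$. By the maximum principle, $f/(\sigma_vu^e)$ and its inverse are bounded. Since $T$ and $\CC$ are normal, \eqref{eq:node} follows.
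\end{proof}

We call $\sigma_v$ the \emph{scale} of $v$. For $t'$ near $t$, a component of $C_{t'}$ specializes to a union of components $v$ of $C_t$. Its weight is the sum of their weights, and any of these $\sigma_v$ is a scale for it.

A family is \emph{aligned} if for any two components $v,v'$ of a fiber, one of $\sigma_v/\sigma_{v'}$ and $\sigma_{v'}/\sigma_v$ is holomorphic. In that case $v$ and $v'$ are on the same \emph{level} if the ratio is a unit, and $v$ is \emph{lower} than $v'$ if $\sigma_v/\sigma_{v'}$ vanishes at $t$. At nearby points the levels can only merge.

The fractional ideals
$$\prod_{v,v'}(\sigma_v,\sigma_{v'})^{\chi(v)\chi(v')},$$
with the product taken over ordered pairs, are compatible with specialization. They glue to a coherent sheaf, and the family becomes aligned on its normalized blowup. This blowup is unchanged if $\xi$ is multiplied by a function on the base. It therefore makes sense on the stack underlying $X$, and its coarse space is $\wt X$. By (K1) there is a finite surjection $T\to\wt X$ with $T$ normal and carrying an aligned family.

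\subsection{Truncated classes}

Consider an aligned family and a rational number $0\le j\le|\nu|$. At $t\in T$, distribute the weight $j$ over the components of $C_t$ from the bottom up. That is, choose rational numbers $0\le x_v\le\nu(v)$ with $\sum x_v=j$, such that $x_v=\nu(v)$ whenever $v$ is lower than some $v'$ with $x_{v'}>0$. Set
$$\Theta_j=\sum_vx_v\dv\sigma_v.$$
This germ does not depend on the choice of the $x_v$ and is compatible with specialization. Hence $\Theta_j$ is a $\mathbb Q$-Cartier divisor on $T$.

Number the levels $1,\dots,L$ from the top, with scales $\sigma_1,\dots,\sigma_L$, and put $E_i=\dv(\sigma_{i+1}/\sigma_i)$. By Lemma~\ref{lem:scales}, $\xi/\sigma_1$ is a local section of the twisted Hodge bundle. Its support in $C_t$ is the top level $Z_1$. So $\eta$ is represented by the divisor with local equation $\sigma_1$, and
\begin{equation}
\label{eq:theta}
\Theta_j=j\eta+\sum_{i=1}^{L-1}\min\{j,|\nu|-\nu(Z_i)\}\,E_i.
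\end{equation}
The next lemma restates the relations used in \cite{Chen}.

\begin{lemma}
\label{lem:A}
We have $A\sim_{\mathbb Q}\Theta_{|\nu|}$. Consequently $D\sim_{\mathbb Q}\Theta_{|\nu|-c}+N$ for $0\le c\le|\nu|$.
\end{lemma}

\begin{proof}
The leading coefficient of $\xi$ along $S_i$ is a rational section of $(m_i+k)\psi_i$. Its divisor is locally $\dv\sigma_v$, where $p_i\in v$.

Next regard $\xi$ as a rational section of $\omega_{\log}^{\otimes k}$, where $\omega_{\log}=\omega(\sum S_i)$. Its divisor is $\sum(m_i+k)S_i+V$ with $V$ vertical. Since $\omega_{\log}$ is trivial on each $S_i$,
$$k(\kappa+\psi)=k\,\pi_*c_1(\omega_{\log})^2=\pi_*(c_1(\omega_{\log})\cdot V).$$
At the general point of any prime divisor of $T$, the right side is $\sum\chi(v)\dv\sigma_v$. This proves the first claim. The second follows because $N=\Theta_{|\nu|}-c\eta-\Theta_{|\nu|-c}$ by \eqref{eq:N} and \eqref{eq:theta}.
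\end{proof}

\section{Semiampleness of the truncated classes}
\label{sec:semiample}

Throughout this section we fix an aligned family over $T$ and assume $0<j\le|\nu|$.

\subsection{Curves of degree zero}

Let $Y_t\subset C_t$ be the smallest union of lowest levels with $\nu(Y_t)\ge j$. It is a possibly disconnected stable curve, marked by the $p_i$ lying on it and by the unlabelled nodes that join it to the rest of $C_t$. Define $\rho(t)$ to be the isomorphism class of the following object:
\begin{itemize}
\item if $\nu(Y_t)=j$, the pointed curve $Y_t$;
\item if $\nu(Y_t)>j$, the pointed curve $Y_t$ together with $(\xi/\sigma_{v_0})|_{Y_t}$ up to one overall scalar, where $v_0$ is on the highest level of $Y_t$.
\end{itemize}

\begin{proposition}
\label{prop:numerical}
The divisor $\Theta_j$ is nef. Moreover:
\begin{enumerate}
\item For an irreducible curve $Z\subset T$, the following are equivalent: $\Theta_j\cdot Z=0$; $\rho$ is constant on $Z$; $\rho$ is constant on a dense Zariski open subset of $Z$.
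\item If $\Theta_j$ is not big on an irreducible subvariety $Z$, then a general point of $Z$ lies on a curve in $Z$ of degree zero.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Z\subset T$ be an irreducible subvariety. After a finite surjection $Z'\to Z$ with $Z'$ normal, the restricted curve is obtained by gluing families with smooth generic fibers along sections. Group these families by their level at a general point of $Z'$. This gives $\CC_1,\dots,\CC_L$, numbered from the top. At every point of $Z'$, the components of $\CC_{l+1}$ are lower than those of $\CC_l$.

Each $\CC_l$ is itself an aligned family. Indeed, near a point of $Z'$ let $\sigma$ be the scale of a highest component of the fiber of $\CC_l$. By Lemma~\ref{lem:scales}, $\xi/\sigma$ restricts to a differential on $\CC_l$. Its scales are the restrictions of the $\sigma_v/\sigma$, none of which is identically zero on $Z'$. These local differentials differ by units. They generate the line bundle $\eta$ of $\CC_l$, which is locally the pullback of $\OO(\dv\sigma)$. We give the gluing sections the weight $b=0$. The definition of $\Theta_j$ then gives
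$$\Theta_j|_{Z'}\sim_{\mathbb Q}\Theta_{j_h}(\CC_h)+\sum_{l>h}A(\CC_l),$$
where $h$ is determined by $j=j_h+\sum_{l>h}\nu(\CC_l)$ and $0<j_h\le\nu(\CC_h)$.

By (K1), each $A(\CC_l)$ is the pullback of an ample class on a product of moduli spaces of curves. The same holds for the first term if $j_h=\nu(\CC_h)$. Otherwise, take a small rational $\epsilon>0$ and put $j'=\nu(\CC_h)-\epsilon>j_h$. Then $\Theta_{j'}(\CC_h)\sim_{\mathbb Q}A(\CC_h)-\epsilon\eta(\CC_h)$. This is the pullback of an ample class on the projectivization of the sum of the twisted Hodge bundles of the components of $\CC_h$. By \eqref{eq:theta}, the divisor
$$G=\Theta_{j_h}(\CC_h)-\frac{j_h}{j'}\,\Theta_{j'}(\CC_h)$$
is effective and is supported where the fiber of $\CC_h$ has more than one level. If $j_h=\nu(\CC_h)$, put $G=0$. In both cases
$$\Theta_j|_{Z'}\sim_{\mathbb Q}\rho_Z^*H+G,$$
where $\rho_Z$ is the product of the classifying maps just described and $H$ is ample.

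A fiber of $\rho_Z$ through a general point misses $G$. Indeed, when $G\ne0$, the differential on $\CC_h$ is constant along such a fiber and has full support. Thus $\Theta_j|_Z$ is big if $\rho_Z$ is generically finite, and otherwise a general point lies on a curve of degree zero. This proves nefness and (2).

For a curve $Z$, it also shows that $\Theta_j\cdot Z=0$ exactly when $\rho_Z$ is constant. If $\rho_Z$ is constant, then $Y_t$ is the fiber of $\CC_h\cup\dots\cup\CC_L$ at every point, so $\rho$ is constant on all of $Z$. If $\rho$ is generically constant, then $\rho_Z$ takes finitely many values on a dense open set, so it is constant.
\end{proof}

Scales can be chosen algebraically in the \'etale topology. Hence the objects $\rho(t)$ form algebraic families over a finite stratification of $T$, and the set $\{(t,t'):\rho(t)=\rho(t')\}$ is constructible. The fibers of $\rho$ are therefore constructible, and by Proposition~\ref{prop:numerical}(1) they are closed. As they are slices of one constructible set, their irreducible components are bounded in number and degree.

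We call a connected component of a fiber of $\rho$ a \emph{cell}. A connected closed subvariety on which $\Theta_j$ is numerically trivial lies in a single cell.

\begin{lemma}
\label{lem:cells}
Let $U$ be an open neighborhood of a cell $K$. Every cell passing sufficiently close to $K$ is contained in $U$.
\end{lemma}

\begin{proof}
Otherwise there are cells $K_m\not\subset U$ whose distance to $K$ tends to zero. After passing to a subsequence, their irreducible components converge in Chow varieties. The union $K_\infty$ of the supports of the limits is connected, meets $K$, and is not contained in $U$.

Let $H$ be ample on $T$. Since $\Theta_j$ is nef and numerically trivial on each $K_m$, every positive-dimensional component $Z$ of $K_\infty$ satisfies $\Theta_j\cdot H^{\dim Z-1}\cdot Z=0$. Every irreducible curve in $Z$ is a component of a complete intersection of multiples of $H$, so it has degree zero. Hence $K_\infty\subset K$, a contradiction.
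\end{proof}

\subsection{Capping off the lower levels}
\label{subsec:cap}

Consider a node as in \eqref{eq:node} with $e<0$. Its branch coordinate $u$ is determined up to a unit on the total space. Call $u$ \emph{adapted} if
$$\xi=\sigma_vu^e\phi(u,t)(du/u)^k$$
for a unit $\phi$ that depends only on $u$ and on the point $t$ of the base. The existence statement below is a version of the normal forms in \cite{BCGGM1,BCGGM3}. We also need uniqueness, which uses $e<0$.

\begin{lemma}
\label{lem:adapted}
Adapted coordinates exist. If $u$ and $u'$ are adapted, then $u'/u$ is a holomorphic function of $(u,t)$ alone.
\end{lemma}

\begin{proof}
Put $q=-e/k>0$ and write $\xi/\sigma_v=(u^{-q}f\,du/u)^k$, where $f$ is a unit. Expand $f=\sum_{i\ge0}\alpha_i(t)u^i+\sum_{i>0}\beta_i(t)w^i$. Let $r=\alpha_q$ if $q$ is an integer, and let $r=0$ otherwise. The function
$$F=\sum_{i\ge0,\ i\ne q}\frac{\alpha_iu^i}{i-q}-\sum_{i>0}\frac{\beta_iw^i}{i+q}$$
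is a unit at the node. Along the fibers, $u^{-q}f\,du/u=d(u^{-q}F)+r\,du/u$. By the implicit function theorem, the equation
$$-\exp(-qh)/q+ru^qh=F$$
has a holomorphic solution $h$ near the node. Replacing $u$ by $u\exp(h)$ gives
\begin{equation}
\label{eq:normal}
\xi/\sigma_v=(u^{-q}+r)^k(du/u)^k,
\end{equation}
which proves existence.

If $u$ was already adapted, then $F$ and $h$ depend only on $(u,t)$. For uniqueness we may therefore assume that both $u$ and $u'=u\exp(h)$ satisfy \eqref{eq:normal}, with residues $r$ and $r'$. The two $k$th roots of $\xi/\sigma_v$ differ by a root of unity $\zeta$. Integrating over the vanishing cycle gives $r'=\zeta r$. It follows that
$$\gamma=u^{-q}\,\frac{\zeta-\exp(-qh)}{q}+r'h$$
is constant on each smooth fiber. If $q$ is not an integer, monodromy forces $\gamma=0$. If $q$ is an integer, evaluation on a section $u=\mathrm{const}$ shows that $\gamma$ is holomorphic in $t$. In both cases $h$ solves
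$$(\zeta-\exp(-qh))/q+r'u^qh=\gamma u^q.$$
This equation is holomorphic in $(h,u,t)$, and its derivative in $h$ is nonzero at the node. So $h$ is a function of $(u,t)$.
\end{proof}

Let $Y$ be a union of lowest levels of $C_t$. By \eqref{eq:node}, every node joining $Y$ to its complement has $e<0$ on the side of $Y$. Choose adapted coordinates at these nodes. Over a small neighborhood of $t$, cut the curves along the circles $|u|=\epsilon$, keep the part that deforms $Y$, and attach the discs $|u|\le\epsilon$ with their centers marked. We call the result the \emph{capped family}.

The capped family is a family of pointed stable curves with central fiber $Y$. The differential $\xi$ extends meromorphically over the discs, and the components of $Y$ keep their scales. Wherever the chosen nodes persist, the fiber is the subcurve that they cut off. By Lemma~\ref{lem:adapted}, the germ of the capped family is independent of all choices, up to canonical isomorphism.

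\begin{proposition}
\label{prop:local}
Suppose that $a$, the $b_i$ and $j$ are integers, and that $\Theta_{j'}$ is semiample for all integers $j'$ with $j<j'\le|\nu|$. Then every cell $K$ has an open neighborhood $U$ such that a multiple of $\Theta_j$ is principal on $U$, and $K$ is the common zero set of finitely many holomorphic functions on $U$.
\end{proposition}

\begin{proof}
The curves $Y_t$ for $t\in K$ are all isomorphic to one pointed curve $Y$. For $t'$ near $t$, the specialization of $Y_{t'}$ is a union of lowest levels of weight at least $j$, so it contains $Y_t$. If $t,t'\in K$, the two have the same weight and hence coincide. Thus the nodes bounding $Y_t$ persist along $K$. The germs of capped families are canonically isomorphic on overlaps. Since $K$ is compact, they glue to a family over a neighborhood $U$ of $K$.

Let $(B,0)$ be the Kuranishi space of $Y$. The moduli stack is locally $[B/\operatorname{Aut}(Y)]$. So after shrinking $U$, the capped family is induced on a finite unramified cover $\wt U\to U$ by a map $h\colon\wt U\to B$. This map vanishes on the preimage $\wt K$ of $K$. Taking $U$ to retract onto $K$ and $\wt U$ to be connected, we may assume that $\wt K$ is connected. Below we shrink $U$ further when needed.

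For each component $v$ of $Y$, choose a section of the Kuranishi family through a smooth unmarked point of $v$, and a frame of $\omega^{\otimes k}$ along it. Evaluating $\xi$ gives a meromorphic function $\sigma_v$ on \emph{all} of $\wt U$. It is a scale for $v$ at every point of $\wt K$.

Suppose that $\nu(Y)>j$. Along $\wt K$, the highest level of $Y$ can only grow at nearby points, and its number of components is determined by $\rho$. It is therefore constant. Fix a component $v_0$ on it. The functions $\sigma_v/\sigma_{v_0}$ are holomorphic near $\wt K$, hence constant on $\wt K$.

Whether or not $\nu(Y)>j$, one choice of integers $x_v$ now defines $\Theta_j$ at all points of $\wt K$. Hence
\begin{equation}
\label{eq:principal}
\Theta_j=\dv\prod_{v\subset Y}\sigma_v^{x_v}\quad\text{on }\wt U.
\end{equation}

Next we find equations for $\wt K$. If $Y$ is not the whole curve, put $j'=\nu(Y)+1$, so that $j<j'\le|\nu|$. Choose rational functions $F_l$ generating $\OO(m\Theta_{j'})$ for some $m>0$, and set
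$$f_{l,v}=F_l\cdot\Bigl(\sigma_v\prod_{v'\subset Y}\sigma_{v'}^{\nu(v')}\Bigr)^m\qquad(v\subset Y).$$
At a point of $\wt K$, let $v_1$ be a lowest component outside $Y$. There $\Theta_{j'}$ has local equation $\sigma_{v_1}\prod_{v'\subset Y}\sigma_{v'}^{\nu(v')}$. So for fixed $v$, the $f_{l,v}$ are holomorphic and generate the ideal of $(\sigma_v/\sigma_{v_1})^m$. Consider the following holomorphic functions, all of which vanish on $\wt K$:
\begin{enumerate}
\item[(i)] the $f_{l,v}$, if $Y$ is not the whole curve;
\item[(ii)] the coordinates of $h$;
\item[(iii)] the ratios $\sigma_v/\sigma_{v_0}$ minus their values on $\wt K$, if $\nu(Y)>j$.
\end{enumerate}

Suppose that they all vanish at a point $t'$ near $\wt K$. By (i), the components deforming those of $Y$ are still lower than all the others. So the nodes bounding $Y$ persist and cut off a union $Y'$ of lowest levels, which is the fiber of the capped family. By (ii), $Y'\cong Y$. If $\nu(Y)>j$, then by (iii) the curves $Y'$ and $Y$ have the same highest level. They also carry the same differential there, since the divisors and the values at the chosen sections agree. Hence $Y_{t'}=Y'$ and $\rho(t')=\rho(K)$. As $K$ is open in its fiber of $\rho$, we get $t'\in\wt K$.

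Finally we descend to $U$. The norm of the function in \eqref{eq:principal} is an equation for a multiple of $\Theta_j$. The nonleading coefficients of the characteristic polynomials of the functions (i)--(iii) have common zero set $K$.
\end{proof}

\subsection{The contraction}

\begin{proof}[Proof of Theorem~\ref{thm:zariski}(1)]
By (K2) and Lemma~\ref{lem:A}, it suffices to show that every $\Theta_j$ is semiample on $T$. After rescaling, assume that $a$ and the $b_i$ are integers. By \eqref{eq:theta}, $\Theta_j$ is affine in $j$ between consecutive integers, and $\Theta_0=0$. So it suffices to treat positive integers $j$. We use descending induction. The case $j=|\nu|$ follows from Lemma~\ref{lem:A} and (K1).

Let $j<|\nu|$, and let $\varphi\colon T\to T^*$ be the topological quotient whose fibers are the cells. For a cell $K$, Proposition~\ref{prop:local} gives a holomorphic map $f\colon U\to\mathbb C^r$ with $f^{-1}(0)=K$. Since $K$ is compact, we may shrink $U$ so that $f$ is proper over a ball.

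A connected component of a fiber of $f$ is a projective subvariety on which a multiple of $\Theta_j$ is trivial, so it lies in a cell. Conversely, by Lemma~\ref{lem:cells}, a cell passing close to $K$ lies in $U$, and then $f$ is constant on it. After shrinking the ball, $U$ is therefore a union of cells, and these are the fibers of the Stein factorization of $f$.

It follows that $T^*$ is Hausdorff and that $(T^*,\varphi_*\OO_T)$ is a compact normal complex space. It is Moishezon, being the image of a projective variety. Finitely many such sets $U$ cover $T$. Hence $m\Theta_j=\varphi^*M$ for some $m>0$ and some line bundle $M$ on $T^*$.

Let $Z^*\subset T^*$ be irreducible of dimension $d>0$. Choose an irreducible $Z\subset T$ that maps onto $Z^*$ generically finitely. A general point of $Z$ lies on no curve in $Z$ of degree zero. By Proposition~\ref{prop:numerical}, $\Theta_j|_Z$ is nef and big, so $M^d\cdot Z^*>0$. By (K4), $M$ is ample. Hence $\Theta_j$ is semiample.
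\end{proof}

\section{Base loci and Mori chambers}
\label{sec:chambers}

It remains to show that $N$ is contracted by $D-N$. This is where we use real linearity and finite area. The idea that the upper levels move within an invariant subvariety underlies the description of its boundary in \cite{Benirschke}. We give a direct argument.

\begin{proposition}
\label{prop:exceptional}
Let $X$ be as in Theorem~\ref{thm:main}, and let $T\to\wt X$ be a finite cover carrying an aligned family. Let $E\subset T$ be a prime divisor such that $Y_t\ne C_t$ for general $t\in E$. Then the morphism defined by $\Theta_j$ contracts $E$.
\end{proposition}

\begin{proof}
Denote the invariant subvariety by $\mathcal M$. Shrink $T^\circ$ so that $T^\circ\times\mathbb C^*$ is \'etale over the smooth locus of $\mathcal M$. A general point $t\in E$ has a polydisc neighborhood $U$ in which $E=\{z=0\}$ and $U\setminus E\subset T^\circ$. Up to units, all scales and node parameters are powers of $z$. In particular, the dual graph and the levels are constant along $E\cap U$. Normalize $\xi$ so that the top level has scale $1$. Then $z$ divides the scale of every component of $Y=Y_t$.

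For $t'\in U\setminus E$, let $H=H^1(C_{t'},\{p_i\};\mathbb C)$ if $k=1$. If $k=2$, let $H$ be the anti-invariant part of the corresponding group of the canonical double cover. Define $H_Y$ in the same way for the bordered subsurface cut off in Section~\ref{subsec:cap}. Let $V\subset H$ be the tangent space of $\mathcal M$, so that $\dim V=\dim T+1$. These spaces form local systems on $U\setminus E$. The restriction map $V\to H_Y$ is flat and defined over $\mathbb R$. We claim that its kernel $W$ has dimension at least two.

Approach $t$ along the ray $z>0$. Trivialize the local systems along this ray and fix norms on them. Let $\alpha_z\in V$ be the class of $\xi^{1/k}$. A fixed relative cycle crosses the necks a bounded number of times, along paths of length $O(|\log z|)$ in the metric $|du/u|$. On every neck $|\xi|^{1/k}=O(|du/u|)$. Also $|\xi|^{1/k}$ is integrable along paths ending at $p_i$, because $m_i>-k$. Hence $\|\alpha_z\|=O(|\log z|)$. The same estimate applied to $\xi/z$ on the subsurface shows that the image of $\alpha_z$ in $H_Y$ has norm $O(z^{1/k}|\log z|)$. Thus
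$$\alpha_z=\beta_z+O(z^{1/k}|\log z|),\qquad\beta_z\in W,\qquad\|\beta_z\|=O(|\log z|).$$
If $\dim W\le1$, then $W$ is zero or spanned by a real class. The intersection number $\langle\beta_z,\overline{\beta_z}\rangle$ then vanishes. The area of $\xi$ is a constant multiple of $i\langle\alpha_z,\overline{\alpha_z}\rangle$, so it tends to zero. This is impossible, because $\xi$ converges to a nonzero differential on the top level. The claim follows.

The image of $[\xi^{1/k}]$ in $H_Y$ is the period vector of the capped surface. By (K3) and the claim, the capped surfaces with their differentials vary in dimension at most $\dim V-2$. Up to a common scalar, they vary in dimension at most $\dim V-3=\dim T-2$.

Define $h$ and the functions $\sigma_v$ on $U$ as in the proof of Proposition~\ref{prop:local}, and let $v_0$ be a highest component of $Y$. The holomorphic map $f=(h,(\sigma_v/\sigma_{v_0})_{v\subset Y})$ depends only on the capped surface up to scalar. So it has rank at most $\dim T-2$ on $U\setminus E$, and hence on $U$. The fibers of $f|_E$ therefore have positive dimension. Since the levels are constant along $E\cap U$, the function $\rho$ is constant on these fibers. Thus $E$ is contracted.
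\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:zariski}(2)]
First let $c<|\nu|$ and put $j=|\nu|-c$. Let $\varphi\colon\wt X\to X_D$ be the morphism with connected fibers defined by the semiample class $D-N$. It is birational, because $\rho$ determines the pointed curve, and hence the differential up to scalar, over the open stratum.

At the general point of a component of $N$ we have $\nu(Z_1)<c$. The lower levels then have weight greater than $j$, so $Y_t\ne C_t$. By Proposition~\ref{prop:exceptional}, $N$ is $\varphi$-exceptional. Since $X$ and $X_D$ are normal,
$$H^0(X,mD)=H^0(\wt X,mD)=H^0(\wt X,m(D-N))$$
for all sufficiently divisible $m$. So $D$ is big, and its section ring is finitely generated with $\operatorname{Proj}$ equal to $X_D$. Its stable base locus on $\wt X$ is the support of $N$. By \eqref{eq:N}, this is the locus where $\nu(Z_1)<c$. Since $Z_1=\supp\xi$, we obtain the formula for $\mathbf B(D)$.

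Now let $\varphi_0$ be the morphism obtained for some $0<j<a$. For this $j$ the curve $Y_t$ is the lowest level. So $\varphi_0$ contracts every divisor along which there is more than one level. If $c=|\nu|$, then $D\sim_{\mathbb Q}N$ is effective and $\varphi_0$-exceptional. Hence $h^0(mD)=1$, the same conclusions about sections and base loci hold, and $D$ is not big. By \eqref{eq:theta}, the class $\varphi_{0*}\eta$ is ample and $\varphi_{0*}D=(|\nu|-c)\varphi_{0*}\eta$. So $D$ is not pseudoeffective if $c>|\nu|$.

It remains to identify the chambers. Within one region cut out by the hyperplanes $c=\nu(Z_i)$, the curves $Y_t$ do not depend on $(a,b,c)$, and $\nu(Y_t)>j$. By Proposition~\ref{prop:numerical} the same curves are contracted, so $\varphi$ is the same throughout the region.

Conversely, suppose that two regions give the same $\varphi$. Then on both regions $N=D-\varphi^*\varphi_*D$ is given by the same linear function of $(a,b,c)$. By \eqref{eq:N}, every coefficient of $N$ is a convex function of $(a,b,c)$. A convex function that agrees with a linear function on two open sets agrees with it on their convex hull. But \eqref{eq:N} also shows that some coefficient of $N$ fails to be linear across each hyperplane $c=\nu(Z_i)$. So no such hyperplane separates the two regions.
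\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:inequality}]
Take $a=1$ and $b=0$, and apply Theorem~\ref{thm:zariski}(1) to each component of the stratum. Since $D-N$ is semiample, $\mathbf B(D)$ is contained in the locus $\chi(\supp\xi)<c$. This locus is empty for $c=1$. For $c=\chi(Z)$, it does not contain any lift of the given curve to the normalization.
\end{proof}

\section{Special families of differentials}
\label{sec:example}

We first illustrate the chambers in low genus.

\begin{example}
Let $g=k=1$ and $\mu=(0,\dots,0)$. Then $X=\BM_{1,n}$, $\eta=\lambda$, and
$$\kappa+\psi-c\eta=(12-c)\lambda+\psi-\delta.$$
The support of $\xi$ is the minimal subcurve of genus one. The number $\chi(\supp\xi)$ counts its marked points and attaching points. We recover the range of bigness $c<n$ and the integer walls found in \cite{Smyth}.
\end{example}

\begin{example}
Let $k=1$ and $\mu=(2)$. There are two boundary divisors along which the differential does not have full support. On the first its support is an elliptic tail, with $\chi=1$. On the second it is a curve of genus one meeting its complement twice, with $\chi=2$. The stable base locus of $\kappa+\psi-c\eta$ is empty for $0\le c\le1$. It is the first divisor for $1<c\le2$, and the union of both for $2<c\le3$.
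\end{example}

The next two examples show that the hypotheses of Theorem~\ref{thm:main} are needed.

\begin{example}
Let $g=0$ and $n=4$, so that $X=\BM_{0,4}$ and both $\kappa+\psi$ and $\psi_4$ have degree one. For the two signatures below, $p_4$ always lies on the top level, so $\eta=(m_4+k)\psi_4$. Take $a=1$ and $b=0$, so that $|\nu|=2$.

If $k=3$ and $\mu=(-1,-1,-2,-2)$, then $\deg D=3-c$. If $k=1$ and $\mu=(0,0,0,-2)$, then $\deg D=1+c$. In both cases $D$ is ample for some $c>|\nu|$. Thus Theorem~\ref{thm:main} can fail for $k=3$ and for differentials of infinite area.
\end{example}

\begin{example}
We show that the nef class $\psi_1$ is not semiample on the normalization $X$ of $\BPP^1(1,\dots,1)$ for $g\ge4$. So the hypothesis $a>0$ is needed in both theorems. We use Keel's example \cite[Section 3]{Keel}. Let $C$ be a curve of genus two and let $\Delta\subset C\times C$ be the diagonal. The line bundle $M=\mathrm{pr}_1^*K_C(\Delta)$ is trivial on $\Delta$, but its restriction to $2\Delta$ is given by a nonzero class in $H^1(\Delta,N_\Delta^\vee)$.

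Let $P\to C\times C$ be the projective bundle with fiber $|K_C-p+3q|$ over $(p,q)$. Its general point is a differential with a triple pole at $q$ and five simple zeros, one of which is $p_1=p$. Identify $q$ with a zero of a fixed holomorphic differential with simple zeros in genus $g-2$. The residue at $q$ vanishes, so the result lies in $\BPP^1(1,\dots,1)$ by \cite{BCGGM1}. This gives a morphism $P'\to X$ from a normal projective variety $P'$ that is generically finite over $P$. Over the open set where the four remaining zeros on $C$ avoid $p$ and $q$, the line bundle $\psi_1$ is the pullback of $M$.

Fix a bidifferential $\Omega$ on $C\times C$ with a double pole along $\Delta$. The differentials $\Omega(q,\cdot)$ define a section $\Gamma\subset P$ over $\Delta$, contained in this open set. Its conormal bundle fits into an exact sequence
$$0\to N_\Delta^\vee\to N_\Gamma^\vee\to(K_C^{-1})^{\oplus2}\to0.$$
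Since $H^0(K_C^{-1})=0$, Keel's class remains nonzero in $H^1(\Gamma,N_\Gamma^\vee)$. So no positive power of $M$ is trivial near $\Gamma$. If $\psi_1$ were semiample, a power of it would be trivial near the preimage of $\Gamma$, on which it is numerically trivial. Taking norms would trivialize a power of $M$ near $\Gamma$, a contradiction.
\end{example}

\end{document}
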